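# Associated percolation on trees by double counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Köhler-Schindler and Sulser proved that a positively associated, finite-range dependent percolation on a locally finite tree $T$ percolates whenever its marginals exceed $p_c(T)=1/\mathrm{br}(T)$. We prove this by summing one finite double sum in its two orders. The proof needs no thinning, flows, capacity or second moment. It shows that a $k$-independent associated model with marginals at least $p$ connects the root to infinity with probability at least $p^k$ times the Bernoulli probability. In an independent final section we give a short proof of their asymptotic formula $\sqrt2/d$ for the oriented lattice, with a better error term.

## 1. Introduction

A *percolation model* on a graph $G=(V,E)$ is a probability measure $P$ on $\{0,1\}^E$. Edges with value 1 are *open*. The model is

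- *positively associated* if $P(A\cap B)\ge P(A)P(B)$ for all increasing events $A,B$;
- *$k$-independent* if the states of two disjoint edge sets are independent whenever the sets are at distance at least $k$, measured between their nearest endpoints;
- *finite-range dependent* if it is $k$-independent for some integer $k\ge0$.

For $0<p\le1$, let $\mathcal P_k(G,p)$ be the class of positively associated, $k$-independent models in which every edge is open with probability at least $p$. A model *percolates* if it has an infinite open cluster with positive probability. We write $\pi_p$ for Bernoulli percolation, and $p_c(G)$ for the supremum of the $p$ for which $\pi_p$ does not percolate.

### Known results

Let $T$ be an infinite, locally finite tree. Lyons [L90] proved that $p_c(T)=1/\mathrm{br}(T)$, where $\mathrm{br}(T)$ is the branching number (defined in Section 3). Without association, the threshold above which all $k$-independent models percolate can be much larger than $p_c(T)$. It was determined by Balister and Bollobás [BB] for $k=1$, and by Mathieu and Temmel [MT] for all $k$. The main theorem of Köhler-Schindler and Sulser says that association closes this gap.

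**Theorem 1** ([KS, Theorem 1]). *Every positively associated, finite-range dependent model on $T$ with marginals $p>p_c(T)=1/\mathrm{br}(T)$ percolates.*

The only proof I know in the literature is the one in [KS]. Following an idea of Tassion, it first thins the model with edge-dependent probabilities, so that each vertex at depth $n$ is connected to the root with probability exactly $p^n$. It then runs Lyons's weighted second moment argument: choose a flow of finite energy, bound the second moment of a flow-weighted count by that energy, and apply the Paley–Zygmund inequality.

The thinning can be avoided by normalising each term of the count by its own probability, as in Lyons's theory of quasi-independent percolation [L89, L92]. That variant still needs the second moment and the energy estimate.

### What is new

We replace this method by a direct comparison with Bernoulli percolation.

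**Theorem 2.** *For every $P\in\mathcal P_k(T,p)$ and every vertex $o$,*
$$P(o\leftrightarrow\infty)\ \ge\ p^k\,\pi_p(o\leftrightarrow\infty).$$

If $p>p_c(T)$, the right side is positive for some $o$ by the definition of $p_c$, so $P$ percolates. The whole proof is in Section 2 and uses only the definitions above.

Nothing is hidden in Lyons's formula $p_c(T)=1/\mathrm{br}(T)$. Section 2 does not use it, and Section 3 derives it from the same lemma. Every assertion of Theorem 1 is therefore proved here.

Theorem 2 also covers $p=p_c(T)$ on trees where critical Bernoulli percolation percolates. Its constant is best possible for $k=0$ and $k=1$. For comparison, the second moment method combined with Lyons's capacity bound [L92] would give the constant $p^k/2$.

Ordering a level from left to right and considering its first connected vertex is an idea of Benjamini, Pemantle and Peres [BPP, Section 4], who used it to bound Bernoulli survival probabilities from above. Identity (2) below comes from their argument. The new step is to pair the *first* connected vertex of the Bernoulli model with the *last* connected vertex of the dependent model, in the spirit of first-entrance and last-exit decompositions for Markov chains.

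Section 4 is not needed for Theorem 1. It replaces the longest proof in [KS], that of their Theorem 3. Their stochastic domination and planar results are not treated here.

## 2. Proof of Theorem 2

Root $T$ at $o$. Write $[u,v]$ for the path between $u$ and $v$, $|v|$ for the depth of $v$, and $x\wedge y$ for the last common vertex of $[o,x]$ and $[o,y]$.

Fix $n\ge1$ and let $T_n$ be the finite set of vertices at depth $n$. Order the children of each vertex, and order $T_n$ lexicographically. The descendants in $T_n$ of any vertex then form an interval. On the event $\{o\leftrightarrow T_n\}$, let $L$ be the first and $R$ the last vertex of $T_n$ connected to $o$. Off this event they are undefined.

**Lemma 3.** *For $y\le x$ in $T_n$,*
$$P(R=x\mid o\leftrightarrow y)\ \le\ p^{-|x\wedge y|-k}\,P(R=x),\tag{1}$$
$$\pi_p(L=y\mid o\leftrightarrow x)\ =\ p^{-|x\wedge y|}\,\pi_p(L=y).\tag{2}$$

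*Proof.* Let $z=x\wedge y$, and let $w$ be the vertex of $[z,y]$ at depth $\min(|z|+k,n)$. The event $\{R=x\}$ is determined by the edges of the subtree $U=\bigcup_{x'\ge x}[o,x']$. By the interval property, $U$ meets $[z,y]$ only at $z$. So the edges of $[w,y]$, if there are any, lie outside $U$ and at distance at least $k$ from it. By $k$-independence,
$$P(R=x,\ o\leftrightarrow y)\le P(R=x)\,P(w\leftrightarrow y).$$
By association,
$$P(o\leftrightarrow y)\ge p^{|w|}P(w\leftrightarrow y)\ge p^{|z|+k}P(w\leftrightarrow y)>0.$$
Dividing gives (1).

Symmetrically, $\{L=y\}$ does not depend on the edges of $[z,x]$. On this event, $o\leftrightarrow x$ holds exactly when those $n-|z|$ edges are open. Hence $\pi_p(L=y,\ o\leftrightarrow x)=p^{n-|z|}\pi_p(L=y)$. Dividing by $p^n$ gives (2). ∎

*Proof of Theorem 2.* Consider the sum over pairs in $T_n$
$$S=\sum_{y\le x}\pi_p(L=y)\,P(R=x)\,p^{-|x\wedge y|}.$$
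If $o\leftrightarrow x$, then $L$ exists and $L\le x$. So (2) gives
$$S=\sum_xP(R=x)\sum_{y\le x}\pi_p(L=y\mid o\leftrightarrow x)=\sum_xP(R=x)=P(o\leftrightarrow T_n).$$
If $o\leftrightarrow y$, then $R$ exists and $R\ge y$. So (1) gives
$$S\ge p^k\sum_y\pi_p(L=y)\sum_{x\ge y}P(R=x\mid o\leftrightarrow y)=p^k\sum_y\pi_p(L=y)=p^k\,\pi_p(o\leftrightarrow T_n).$$
By local finiteness, the events $\{o\leftrightarrow T_n\}$ decrease to $\{o\leftrightarrow\infty\}$. Let $n\to\infty$. ∎

**Remarks.**

1. For $k=0$, equality holds when $P=\pi_p$. For $k=1$, take the $D$-ary tree. Give all edges at $o$ one common Bernoulli($p$) state, and give all other edges independent Bernoulli($p$) states. Then $P(o\leftrightarrow\infty)\le p$, while $\pi_p(o\leftrightarrow\infty)\to1$ as $D\to\infty$. So the factor $p$ cannot be improved.

2. The site version of Theorem 1 follows by giving each edge the state of its endpoint farther from $o$.

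3. Independence under $P$ was used once, as an upper bound. Suppose only that $P(A\cap B)\le K\,P(A)P(B)$ for events determined by disjoint edge sets at distance at least $k$. The same proof then gives Theorem 2 with the constant $p^k/K$.

## 3. The branching number

A reader who accepts Lyons's formula can skip this section. We show that (1) alone gives percolation for $p>1/\mathrm{br}(T)$, and hence gives that formula too.

A *cutset* is a finite vertex set that meets every infinite self-avoiding path from $o$. Define
$$c(\lambda)=\inf_{\Pi\text{ cutset}}\ \sum_{v\in\Pi}\lambda^{-|v|},\qquad \mathrm{br}(T)=\sup\{\lambda\ge1:c(\lambda)>0\}.$$

Let $P\in\mathcal P_k(T,p)$ with $p>1/\mathrm{br}(T)$. Choose $\lambda$ with $1/p<\lambda<\mathrm{br}(T)$, and put $r=1/(\lambda p)<1$. With $n$ and $R$ as before, let
$$\nu(v)=P(R\text{ exists and }v\in[o,R]).$$
Sum (1) over $x\ge y$, and group the terms by $v=x\wedge y$. This gives
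$$p^k\le\sum_{v\in[o,y]}\nu(v)\,p^{-|v|}\qquad\text{for every }y\in T_n.\tag{3}$$

Call $v$ *heavy* if $\nu(v)\ge p^k(1-r)\lambda^{-|v|}$. Every path $[o,y]$ with $y\in T_n$ contains a heavy vertex. Otherwise the right side of (3) would be less than $p^k(1-r)\sum_{j\ge0}r^j=p^k$.

The first heavy vertices of these paths form a cutset $\Pi$, and $[o,R]$ contains at most one vertex of $\Pi$. Therefore
$$P(o\leftrightarrow T_n)\ \ge\ \sum_{v\in\Pi}\nu(v)\ \ge\ p^k(1-r)\,c(\lambda)\ >\ 0.$$
The bound does not depend on $n$, so $P$ percolates. Taking $P=\pi_p$ gives $p_c(T)\le1/\mathrm{br}(T)$.

Conversely, let $p<1/\mathrm{br}(T)$. The union bound gives $\pi_p(o\leftrightarrow\infty)\le c(1/p)=0$. Opening the edges of $[o,v]$ shows that $\pi_p(o\leftrightarrow\infty)\ge p^{|v|}\pi_p(v\leftrightarrow\infty)$ for every $v$, so $\pi_p$ does not percolate. Hence $p_c(T)=1/\mathrm{br}(T)$. ∎

**Remark.** The paper [KS] uses the equivalent definition of $\mathrm{br}(T)$ by flows, and the equivalence is not needed to obtain percolation. Their definition provides a unit flow $\theta$ with $\theta(v)\le C\lambda^{-|v|}$ for all $v$. Averaging (3) over $y\in T_n$ with weights $\theta(y)$ gives
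$$p^k\le\sum_{|v|\le n}\theta(v)\nu(v)p^{-|v|}\le C\sum_{j=0}^n r^j\sum_{|v|=j}\nu(v)\le\frac{C}{1-r}\,P(o\leftrightarrow T_n).$$

## 4. The oriented lattice

Let $\vec{\mathbb Z}^d$ be $\mathbb Z^d$ with each edge oriented in the positive coordinate direction. In this section all paths are oriented, and a model percolates if an infinite open path exists with positive probability. Let $p_a^+(\vec{\mathbb Z}^d)$ be the supremum of the $p$ for which some model in $\mathcal P_1(\vec{\mathbb Z}^d,p)$ does not percolate.

Theorem 3 of [KS] states that $p_a^+(\vec{\mathbb Z}^d)=(1+o(1))\sqrt2/d$. Its upper bound is proved there by dynamic tree embeddings, a test-sampling procedure and a renormalisation onto $\vec{\mathbb Z}^2$. We prove a sharper statement.

**Theorem 4.** $p_a^+(\vec{\mathbb Z}^d)=\sqrt2/d+O(d^{-2})$ *as $d\to\infty$.*

We count open paths, as in Kesten's argument for Bernoulli percolation presented by Cox and Durrett [CD]. The new ingredient is Lemma 6(a), which produces the constant $\sqrt2$.

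### Lower bound

This example is from [KS]. Call a vertex *even* if its coordinate sum is even. Give each even vertex two Bernoulli($p$) variables, all independent. One is the state of all its incoming edges, and the other is the state of all its outgoing edges. The model is 1-independent, and it is associated by Harris's inequality.

A path of length $2m$ from a given even vertex visits one of $(d(d+1)/2)^m$ possible sequences of even vertices. For a given sequence, an open path requires $2m$ specified variables to equal 1. So the model does not percolate when $p^2d(d+1)/2<1$, and
$$p_a^+(\vec{\mathbb Z}^d)\ge\sqrt{\frac2{d(d+1)}}=\frac{\sqrt2}d-O(d^{-2}).$$

### Making the layers independent

Let $P\in\mathcal P_1(\vec{\mathbb Z}^d,p)$. Let $V_i$ be the set of vertices with nonnegative coordinates summing to $i$. The $i$-th *layer* is the set of edges from $V_{i-1}$ to $V_i$. Let $\hat P$ be the measure under which the layers are independent and each has its law under $P$.

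The next lemma is the part of [KS, Lemma 2] that we need. We prove it directly, using the subtraction idea from [KS, Lemma 1].

**Lemma 5.** $P(0\to V_m)\ge\hat P(0\to V_m)$ *for all $m$.*

*Proof.* Let $C_i$ be the set of vertices of $V_i$ reached from $0$ by open paths. For $W\subseteq V_i$ put $h_i(W)=\hat P(W\to V_m)$, so that $h_m(W)=\mathbf 1\{W\neq\emptyset\}$.

Fix $i<m$ and $W\subseteq V_i$. Let $W'$ be the set of heads of the open edges leaving $W$, and let $f=h_{i+1}(W')$. Then $f$ is an increasing function of the edges leaving $W$, and $E_Pf=E_{\hat P}f=h_i(W)$.

The event $\{C_i\subseteq W\}$ is determined by the paths from $0$ to $V_i\setminus W$, which share no vertex with the edges leaving $W$. The event $\{C_i\subsetneq W\}$ is decreasing. By 1-independence and association respectively,
$$E_P[f;\,C_i\subseteq W]=h_i(W)P(C_i\subseteq W),\qquad E_P[f;\,C_i\subsetneq W]\le h_i(W)P(C_i\subsetneq W).$$
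Subtracting gives $E_P[h_{i+1}(C_{i+1});\,C_i=W]\ge h_i(W)P(C_i=W)$. Summing over $W$ shows that $E_Ph_i(C_i)$ is nondecreasing in $i$. Compare $i=0$ with $i=m$. ∎

Obtain $Q$ from $\hat P$ by closing edges independently, so that every marginal becomes exactly $p$. Then $P(0\to V_m)\ge Q(0\to V_m)$. Under $Q$ the layers are independent, and any two edges without a common vertex are independent.

### Counting pairs of paths

A *pair of length $\ell$* is an ordered pair $(\gamma,\gamma')$ of paths of length $\ell$ in the nonnegative orthant with the same starting vertex. The two paths can meet only at equal times. The *weight* of the pair is
$$Q(\gamma\text{ and }\gamma'\text{ are open})\,/\,(dp)^{2\ell}.$$
Because the layers are independent, the weight factorises when the pair is cut at a common vertex. Call a pair

- *close* if the paths end together and are never apart at two consecutive times;
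- *long* if $\ell\ge3$ and the paths meet exactly at times $0$ and $\ell$;
- *free* if the paths meet only at time $0$.

Close and free pairs may have length $0$. Let $u_\ell$ be the probability that two independent uniform paths of length $\ell$ from $0$ end at the same vertex. Put
$$\rho=\frac{\sqrt2+p}{dp},\qquad b=p^{-2}\sum_{\ell\ge3}u_\ell.$$

**Lemma 6.** *From any given starting vertex:*

*(a) the close pairs of length $\ell$ have total weight at most $\rho^\ell$;*

*(b) the long pairs of all lengths have total weight at most $b$;*

*(c) the free pairs of length $\ell$ have total weight at most $1/p$.*

*Proof.* (a) Fix $\gamma=(v_0,\dots,v_\ell)$, with edges $e_j=(v_{j-1},v_j)$. For $0<j<\ell$ put $v_j^*=v_{j-1}+v_{j+1}-v_j$. If $v_j^*\ne v_j$, call the path $(v_{j-1},v_j^*,v_{j+1})$ a *detour*. It is the only other path from $v_{j-1}$ to $v_{j+1}$. If $v_j^*=v_j$, there is no other such path.

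A path $\gamma'$ close to $\gamma$ is thus determined by the set of detours it takes. If $K$ detours are open, then at most $2^K$ such paths $\gamma'$ are open.

Let $Y_j$ be the number of open detour edges in the layer of $e_j$. Each detour has two edges, and distinct detours share none, so $2K\le\sum_jY_j$. The layer of $e_j$ contains at most two detour edges, namely $(v_{j-1},v_j^*)$ and $(v_{j-1}^*,v_j)$. When both exist, they have no common vertex. Hence $Q(Y_j=2)\le p^2$, and
$$E_Q\big[\mathbf 1\{e_j\text{ open}\}\,2^{Y_j/2}\big]\le\sqrt2\,p+(2-\sqrt2)\,p^2\le p(\sqrt2+p).$$
By independence of the layers,
$$\sum_{\gamma'\text{ close to }\gamma}Q(\gamma,\gamma'\text{ open})\le E_Q\prod_{j=1}^\ell\mathbf 1\{e_j\text{ open}\}\,2^{Y_j/2}\le\big(p(\sqrt2+p)\big)^\ell.$$
Sum over the $d^\ell$ choices of $\gamma$ and divide by $(dp)^{2\ell}$.

(b), (c) In each layer, the edges of $\gamma$ and $\gamma'$ are both open with probability at most $p$, and with probability $p^2$ if they have no common vertex. So a long pair has weight at most $p^{-2}d^{-2\ell}$, and a free pair has weight at most $p^{-1}d^{-2\ell}$. There are at most $u_\ell d^{2\ell}$ long pairs and at most $d^{2\ell}$ free pairs of length $\ell$. ∎

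### Upper bound

Let $N$ be the number of open paths from $0$ to $V_m$. Then $E_QN=(dp)^m$, so $E_QN^2/(E_QN)^2$ is the total weight of the pairs of length $m$ from $0$.

Cut such a pair at its last meeting time, and at both ends of every gap of length at least 3 between consecutive meeting times. This writes it as a concatenation
$$\text{close},\ \text{long},\ \text{close},\ \dots,\ \text{long},\ \text{close},\ \text{free},$$
with some number $j\ge0$ of long pieces. The length of the free piece is determined by the other pieces. Sum over the pieces from last to first, using Lemma 6. If $\rho+b<1$, we get
$$\frac{E_QN^2}{(E_QN)^2}\le\frac1p\sum_{j\ge0}\frac{b^j}{(1-\rho)^{j+1}}=\frac1{p(1-\rho-b)}.$$
By Cauchy–Schwarz, $P(0\to V_m)\ge Q(N>0)\ge p(1-\rho-b)$ for every $m$. Hence
$$\rho+b<1\quad\Longrightarrow\quad P\text{ percolates}.\tag{4}$$

It remains to bound $b$. Let $M_\ell$ be the largest atom of the endpoint law of a uniform path of length $\ell$, so that $u_\ell\le M_\ell$. The sequence $M_\ell$ is nonincreasing, because each endpoint law is an average of translates of the previous one. The multinomial formula and Stirling's bounds give
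$$M_\ell\le\frac{\ell!}{d^\ell},\qquad M_{jd}=\frac{(jd)!}{(j!)^d\,d^{jd}}\le e\sqrt{jd}\,(2\pi j)^{-d/2}\quad(j\ge1).$$
So there is an absolute constant $C_0$ such that, for $d\ge4$,
$$\sum_{\ell\ge3}u_\ell\le M_3+dM_4+d\sum_{j\ge1}M_{jd}\le\frac{30}{d^3}+\frac{e\,d^{3/2}}{(2\pi)^{d/2}}\sum_{j\ge1}j^{-3/2}\le\frac{C_0}{d^3}.$$

Take $p=\sqrt2/d+(C_0+3)/d^2$. For large $d$ we have $1\le dp\le2$, and therefore
$$dp\,(\rho+b)\le\sqrt2+p+\frac{C_0}{d^2p}\le\sqrt2+\frac{C_0+2}d<dp.$$
By (4), every model in $\mathcal P_1(\vec{\mathbb Z}^d,p)$ percolates. These classes shrink as $p$ grows, so $p_a^+(\vec{\mathbb Z}^d)\le\sqrt2/d+(C_0+3)/d^2$. This proves Theorem 4. ∎
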